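\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\sheet}[2]{{\stackrel{{#1}}{{#2}}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}

\title[Cluster variables for networks on surfaces]{Cluster variables and exchange relations for directed networks on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

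\begin{abstract}
We find the commutation relations between quantum transport elements of a directed network on an arbitrary compact oriented surface with boundary. The network may contain directed cycles, and its sources and sinks may be placed on the boundary in any order. The relations are quadratic and are given by an explicit state sum that does not depend on the network. They are also complete: they imply every relation that holds in all cluster realizations. On an annulus we write them as one identity with spectral parameters. It contains Chekhov's realization of the affine algebra $R(u,v)\sheet1T(u)\sheet2T(v)=\sheet2T(v)\sheet1T(u)R(u,v)$ and solves his problem on interlacing sources and sinks. We also remove the invertibility condition from his realization of the quantum loop algebra.
\end{abstract}

\maketitle

\section{Introduction and known facts}

A directed network on a disc \cite{Po} carries quantum cluster variables, one for each face. Summing the weights of directed paths from a source to a sink gives a quantum transport element. Chekhov and Shapiro \cite{ChSh} proved that these elements obey quadratic relations determined by the cyclic order of the sources and sinks. When the sources are separated from the sinks, the transport matrix $\cM$ satisfies
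\begin{equation}\label{RMM}
R\,\sheet1\cM\sheet2\cM=\sheet2\cM\sheet1\cM R,\qquad
R=\sum_{i\ne j}e_{ii}\otimes e_{jj}+q\sum_i e_{ii}\otimes e_{ii}+(q-q^{-1})\sum_{i>j}e_{ij}\otimes e_{ji},
\end{equation}
with $R$ of the appropriate size on each side.

Chekhov \cite{Ch} passed from the disc to an annulus by joining $m$ sinks to $m$ sources. Split $\cM$ into blocks $M_{11},M_{12},M_{21},M_{22}$, where the upper right block $M_{12}$ is $m\times m$, and put $R(u,v)=uR^{-\mathrm T}-vR$.

\smallskip\noindent
{\bf Theorem} \cite{Ch}. {\it The series $T(u)=M_{21}+\sum_{k\ge1}M_{22}M_{12}^{k-1}M_{11}u^{-k}$ satisfies
\begin{equation}\label{RTT}
R(u,v)\sheet1T(u)\sheet2T(v)=\sheet2T(v)\sheet1T(u)R(u,v).
\end{equation}
If $M_{12}$ is invertible, then $T^+(u)=T(u)$ and $T^-(u)=-uM_{21}+\sum_{k\ge1}M_{22}M_{12}^{-k}M_{11}u^k$ satisfy the relations of the quantum loop algebra,
\begin{equation}\label{loop}
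R(u,v)\sheet1T{}^{\varepsilon}(u)\sheet2T{}^{\varepsilon'}(v)=\sheet2T{}^{\varepsilon'}(v)\sheet1T{}^{\varepsilon}(u)R(u,v),\qquad \varepsilon,\varepsilon'\in\{+,-\}.
\end{equation}}

Here the sources occupy one boundary circle, the sinks occupy the other, and all paths cross the cut in the same direction. The extension to interlacing sources and sinks is posed as a problem in \cite[Sec.~4]{Ch}.

More is known semiclassically. Gekhtman, Shapiro, and Vainshtein computed the Poisson brackets of transport elements for every arrangement of sources and sinks on a disc \cite{GSV1} and on an annulus \cite{GSV2}. Arthamonov, Ovenhouse, and Shapiro \cite{AOS} found double brackets for noncommutative weights on these two surfaces. Measurements with commuting weights on general surfaces were studied by Lam and Pylyavskyy \cite{LP}. The quantum relations of \cite{ChSh} are still the ones used in recent work such as \cite{BCT}. We know of no quantum relations for interlacing sources and sinks on an annulus, or for general networks on other surfaces.

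The goal of this paper is to treat all networks on all oriented surfaces with boundary. We attach a transport element $T_\gamma$ to each homotopy class $\gamma$ of paths from a source to a sink and prove the following.
\begin{itemize}
\item The $T_\gamma$ satisfy explicit quadratic exchange relations, for any genus, any number of boundary components and any order of sources and sinks (Theorem~\ref{th:main}).
\item On an annulus, the relations for all interlacings take the form of one $2\times2$ matrix identity (Theorem~\ref{th:ann}). Relation (\ref{RTT}) is one entry of it in the separated case.
\item Relations (\ref{loop}) require no condition on $M_{12}$ (Theorem~\ref{th:loop}).
\item For generic $q$ there are no further universal relations (Theorem~\ref{th:complete}). In particular, the realizations of (\ref{RTT}) in \cite{Ch} are jointly faithful (Corollary~\ref{cor:faithful}).
\end{itemize}

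The main step is to let two particles travel through the network and to record their motion as a braid modulo the Hecke relation. The weighted sum of these braids does not depend on which particle goes first. This resembles the abelian property of the growth model of Diaconis and Fulton \cite{DFu}. Hecke quotients of surface braid groups are well known \cite{Et,MS,HTY}, and the two topological lemmas we need adapt known arguments. Our state sum is modelled on Jaeger's formula for the HOMFLY polynomial \cite{Ja}. The independence lemma is a form of Etingof's flatness theorem \cite{Et}, which we prove in the Appendix by the method of Kalfagianni and Lin \cite{KL}.

\section{A network on a surface and the quantum algebra of transport elements}

\subsection{Networks and transport elements}

{\bf Conventions.} Let $\Sigma$ be a compact connected oriented surface with nonempty boundary. Finitely many points of $\partial\Sigma$ are marked, each as a source or as a sink. The letters $a,b$ denote sources and $c,d$ denote sinks. We let $\Pi$ be the set of homotopy classes of paths in $\Sigma$ from a source to a sink. We work over $\Bbbk=\mathbb Z[q,q^{-1}]$ and put $z=q-q^{-1}$. Left and right are as seen when moving along the arrows. Products of weights and of braids are read from right to left. A statement in square brackets stands for $1$ if it is true and for $0$ otherwise.

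\begin{definition}
A {\em network} $\cN$ is a finite directed graph embedded in $\Sigma$ that meets $\partial\Sigma$ only in vertices at marked points. A source has at most one edge, which is outgoing, and a sink has at most one edge, which is incoming. An inner vertex has half-edges of both kinds, and the incoming ones are consecutive in the cyclic order.
\end{definition}

At each inner vertex, number the incoming half-edges from right to left, and likewise the outgoing ones. Attach to the vertex a matrix $(M_{ij})$, with $i$ outgoing and $j$ incoming, subject to (\ref{RMM}). In components, for $i<k$ and $j<l$,
\begin{equation}\label{qmat}
\begin{aligned}
M_{ij}M_{il}&=qM_{il}M_{ij}, & M_{il}M_{kj}&=M_{kj}M_{il},\\
M_{ij}M_{kj}&=qM_{kj}M_{ij},\qquad & M_{ij}M_{kl}&=M_{kl}M_{ij}+zM_{il}M_{kj}.
\end{aligned}
\end{equation}
Entries at different vertices commute. Let $\cA_\cN$ be the $\Bbbk$-algebra with these generators and relations, graded by giving each generator degree one.

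For consecutive edges $e,e'$ we write $M_{e'e}$ for the corresponding entry. The {\em weight} of a directed path $p=(e_0,\dots,e_r)$ is $w(p)=M_{e_re_{r-1}}\cdots M_{e_1e_0}$. The {\em transport element} of a class $\gamma\in\Pi$ is
$$
T_\gamma=\sum_{p\in\gamma}w(p).
$$
Paths may repeat edges. There are finitely many paths of each length, so $T_\gamma$ lies in the completion of $\cA_\cN$ by degree. All infinite sums below are understood degree by degree.

\begin{remark}\label{rm:cluster}
If all inner vertices are trivalent, we obtain the usual cluster variables. Each vertex then carries two generators $x,y$ with $xy=qyx$, attached to the right and to the left one of its two like-directed edges. To a cycle of $\cN$ relative to the boundary assign the Weyl-ordered monomial $\prod q^{-rl/2}x^ry^l$, where $r,l$ are the coefficients of these two edges in the cycle.

The three faces at a vertex, oriented clockwise, contribute $(r,l)=(1,0)$, $(-1,1)$, $(0,-1)$. The skew product of each of these vectors with the next is $1$. So every vertex adds a triangle of half-arrows between its faces, with opposite orientations at splitting and merging vertices. This is the dual quiver used in \cite{ChSh,Ch}. The weight of a path is its Weyl-ordered monomial times a power of $q^{1/2}$, and this factor is $1$ if no vertex is visited twice.
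\end{remark}

\subsection{The exchange matrix}

Let $\gamma\in\Pi$ run from $a$ to $c$, and let $\delta\in\Pi$ run from $b$ to $d$. Draw them as immersed curves with only transversal double points. If $a=b$ or $c=d$, separate the common endpoints slightly along the boundary so that $\gamma$ is on the left there.

Imagine that $\delta$ is traversed first and $\gamma$ afterwards. Every double point $x$, including the self-intersections, then has an {\em early} and a {\em late} branch. Put $\epsilon_x=1$ if the pair (late direction, early direction) is positively oriented, and $\epsilon_x=-1$ otherwise.

For a set $J$ of double points, smooth the picture at all points of $J$ in accordance with the orientation. Let $\gamma_J$ and $\delta_J$ be the resulting arcs that issue from the starting points of $\gamma$ and $\delta$.

\begin{definition}
The set $J$ is {\em admissible} if $\gamma_J$ visits every point of $J$ and, on its first visit, arrives there along the late branch. The {\em exchange matrix} is the operator on $\Bbbk\Pi\otimes\Bbbk\Pi$ given by
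\begin{equation}\label{R}
\cR(\gamma\otimes\delta)=\sum_{J\text{ admissible}}q^{\kappa(J)}z^{|J|}\Bigl(\prod_{x\in J}\epsilon_x\Bigr)\,\delta_J\otimes\gamma_J,
\end{equation}
where $\kappa(J)=[c=d\text{ and }|J|\text{ is even}]-[a=b]$.
\end{definition}

The empty set is admissible, so at $q=1$ the operator $\cR$ permutes the two factors. We can now state the main theorem.

\begin{theorem}\label{th:main}
The operator $\cR$ does not depend on how the curves are drawn. For every network on $\Sigma$,
\begin{equation}\label{main}
\sum_{\gamma,\delta\in\Pi}T_\gamma T_\delta\;\cR(\gamma\otimes\delta)=\sum_{\gamma,\delta\in\Pi}T_\gamma T_\delta\;\gamma\otimes\delta .
\end{equation}
\end{theorem}

Each basis vector of $\Bbbk\Pi\otimes\Bbbk\Pi$ thus gives one quadratic relation. For an acyclic network all these relations are finite sums.

\begin{remark}
The admissible one-point sets are the points of $\gamma\cap\delta$. To first order in $z$, and up to the boundary terms $q^{\kappa(J)}$, formula (\ref{R}) is therefore the intersection pairing underlying the double bracket of Massuyeau and Turaev \cite{MT}. If $\delta$ is simple, there are no larger admissible sets. On a disc we can take two chords, and (\ref{main}) becomes the list of relations of \cite{ChSh}.
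\end{remark}

\subsection{Braids on two strands}

A {\em braid} is a homotopy class of paths in the space of unordered pairs of distinct points (particles) of $\Sigma$. Inside a disc, a braid with given ends is determined by the angle through which the segment joining the particles turns. We write $\sigma$ for a counterclockwise half-twist in a disc containing both particles. Let $H(s,s')$ be the $\Bbbk$-span of braids from $s$ to $s'$ modulo all relations
\begin{equation}\label{hecke}
\beta''(\sigma-\sigma^{-1}-z)\beta'=0 .
\end{equation}
Note that $(1+q\sigma)(\sigma-q)=0$.

We use contractible sets of configurations as base points. For edges $e,f$, the {\em state} $\{e,f\}$ consists of the configurations with one particle on $e$ and the other on $f$, inner vertices excluded. If $e=f$, there is a front and a rear particle, and $\sigma_e$ denotes their half-twist. At each marked point we fix a short segment transversal to the boundary, which we take to be the end of its edge if it has one. This defines states $\{a,b\}$ and $\{c,d\}$ independently of the network. Put
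$$
\cH(s)=\bigoplus_{\{c,d\},\ c\ne d}H(s,\{c,d\})\ \oplus\ \bigoplus_c H(s,\{c,c\})\big/(\sigma_c-q)H(s,\{c,c\}).
$$

For $\gamma,\delta$ as above, define the {\em layered braid} $\gamma*\delta$ as follows. One particle runs along $\delta$ while the other is parked at the boundary point $a$. The first is then parked at $d$ while the second runs along $\gamma$. If $a=b$, the front particle goes first. If $c=d$, the second particle stops behind the first. Since the parked particle is always on the boundary, $\gamma*\delta$ depends only on the homotopy classes.

\begin{lemma}\label{lm:indep}
For fixed $a,b$, the braids $\gamma*\delta$ with $\gamma$ starting at $a$ and $\delta$ starting at $b$ are linearly independent in $\cH(\{a,b\})$.
\end{lemma}

\begin{proof}
Call the homotopy class of a braid with collisions allowed its {\em shadow}. By Lemma~\ref{lm:shadow} of the Appendix, braids with pairwise different shadows are independent in $H(s,s')$. This settles the summands with $c\ne d$. For $c=d$, multiply a linear relation on the left by $1+q\sigma_c$, which gives a relation in $H(\{a,b\},\{c,c\})$. It remains to note that the braids $\gamma*\delta$ and $\sigma_c(\gamma*\delta)$ all have different shadows.
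\end{proof}

\begin{lemma}\label{lm:expand}
Replace each $\delta_J\otimes\gamma_J$ in the right-hand side of (\ref{R}) by $\delta_J*\gamma_J$. The resulting element of $\cH(\{a,b\})$ equals $\gamma*\delta$ if $a\ne b$, and equals $q^{-1}(\gamma*\delta)\sigma_a$ if $a=b$.
\end{lemma}

\begin{proof}
We first take the picture with its four distinct endpoints and prove that
\begin{equation}\label{exp}
\gamma*\delta=\sum_{J\text{ admissible}}z^{|J|}\Bigl(\prod_{x\in J}\epsilon_x\Bigr)\,\delta_J*\gamma_J .
\end{equation}
Choose a timetable $\tau$ that increases from $0$ to $1$ along $\delta$ and from $2$ to $3$ along $\gamma$. Consider a set $J$ and a point $P\in\gamma_J$, not a double point, with the following properties:
\begin{itemize}
\item the smoothed picture consists of $\gamma_J$ and $\delta_J$ only;
\item every point of $J$ has been visited by $\gamma_J$ before $P$;
\item $\tau$ increases along $\delta_J$, and along $\gamma_J$ after $P$.
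\end{itemize}
Define a braid $\beta(J,P)$ in two stages. First one particle runs along $\gamma_J$ up to $P$, while the other stays at its starting point. Then both follow the timetable. The particle at $P$ waits until the time $\tau(P)$, and a particle waits at a rounded corner wherever $\tau$ jumps. For $J=\emptyset$ and $P$ at the start of $\gamma$, this braid is $\gamma*\delta$. For $P$ at the end of $\gamma_J$, it is $\delta_J*\gamma_J$.

Move $P$ forward. The braid changes only when $P$ passes a crossing $x$ through which the other particle travels during the wait. This means that the other branch at $x$ is early and belongs to $\delta_J$. That happens exactly when $P$ reaches $x$ for the first time and along the late branch. Indeed, a branch of $\gamma_J$ lying before $P$ has already been visited, and one lying after $P$ has a later time.

At such a crossing, the braids before and after the passage differ only in which particle crosses $x$ first. Before the passage this is the particle on the early branch, and it produces the half-twist $\sigma^{\epsilon_x}$. After the passage the half-twist is $\sigma^{-\epsilon_x}$. Hence (\ref{hecke}) gives
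$$
\beta(J,P_{\rm before})=\beta(J,P_{\rm after})+\epsilon_xz\,\beta(J\cup\{x\},P'),
$$
where $P'$ lies just after $x$ on the new arc $\gamma_{J\cup\{x\}}$. The smoothing exchanges the tails of the two arcs, so the three properties persist. The process is finite, and its outcomes correspond one-to-one to admissible sets. This proves (\ref{exp}). It also shows that $\gamma_J$ ends at the endpoint of $\gamma$ exactly when $|J|$ is even.

Now let $c=d$. Let $\jmath_R$ and $\jmath_L$ move the two separated endpoints onto the segment at $c$, with the right or the left one in front. The joining segment turns by $\pi/2$ and $-\pi/2$ respectively, so $\jmath_R=\sigma_c\jmath_L$, which equals $q\jmath_L$ in $\cH$. Multiply (\ref{exp}) on the left by $\jmath_R$. A term becomes a layered braid ending in $\{c,c\}$ if its first particle ends on the right, and $q$ times such a braid otherwise. The first case holds on the left-hand side, and the second holds on the right-hand side exactly for even $|J|$.

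Finally let $a=b$. Let $\iota_R$ and $\iota_L$ move the particles from the segment at $a$ to the separated starting points, sending the front one to the right or to the left. Then $\iota_L=\iota_R\sigma_a$. Multiply (\ref{exp}) on the right by $\iota_L$. The terms on the right-hand side become layered braids starting in $\{a,a\}$, and the left-hand side becomes $(\gamma*\delta)\sigma_a$. These two adjustments account for $q^{\kappa(J)}$.
\end{proof}

\subsection{Two particles in a network}

For consecutive edges $f,f'$ and any edge $e$, let $m_e(f',f)$ be the braid from $\{e,f\}$ to $\{e,f'\}$ in which the particle on $f$ passes through the vertex to $f'$. If $e=f$, the front particle moves. If $e=f'$, the moving particle stops behind the other one. Thus a particle entering an occupied edge hands the rest of its route to the particle in front.

Let $p$ and $p'$ be directed paths from the edges $e$ and $f$ to sinks. Define $p*p'$ as a product of these elementary braids. First come all steps of $p'$, with $e$ occupied. Then come all steps of $p$, with the last edge of $p'$ occupied. Put
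$$
F(e,f)=\sum_{p,p'}w(p)w(p')\;p*p'.
$$
Each homogeneous component of $F(e,f)$ lies in $\cA_\cN\otimes\cH(\{e,f\})$.

\begin{lemma}\label{lm:order}
For all edges $e,f$ we have $F(e,f)=F(f,e)$ and $F(e,e)\sigma_e=qF(e,e)$.
\end{lemma}

\begin{proof}
If $e$ or $f$ ends at a sink, at most one particle moves, and both claims follow from the definitions. For the other pairs we use induction on the degree, assuming both claims in all lower degrees. Splitting off the first step of $p'$ gives
$$
F(e,f)=\sum_{f'}F(e,f')\,M_{f'f}\,m_e(f',f).
$$
By induction we may replace $F(e,f')$ by $F(f',e)$ and split off the first step from $e$. We obtain, in the degree under consideration,
\begin{equation}\label{two}
F(e,f)=\sum_sF(s)B_s(e,f),\qquad B_s(e,f)=\sum_{\{e',f'\}=s}M_{e'e}M_{f'f}\;m_{f'}(e',e)\,m_e(f',f).
\end{equation}
Here $F(s)$ occurs in lower degree, where it depends only on the unordered state $s$.

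Place the particles near the heads of $e$ and $f$, and let each move end near the tail of the new edge. This respects our front and rear conventions, also when an outgoing edge coincides with $e$ or $f$. Both moves now take place in small discs around the heads. If the heads are different, the two moves commute and so do the two weights. Hence $B_s(e,f)=B_s(f,e)$.

Suppose that the heads coincide. Denote the edges by their numbers at this vertex, with $j<l$ incoming and $i<k$ outgoing. There are four cases.

(1) {\em From $\{j,l\}$ to $\{i,k\}$.} Write $1$ for the braid without a crossing. If the right particle crosses first, the braid is $\sigma$. If the left one does, it is $\sigma^{-1}$. Thus
$$
B_s(l,j)=M_{kl}M_{ij}+M_{il}M_{kj}\,\sigma,\qquad B_s(j,l)=M_{ij}M_{kl}+M_{kj}M_{il}\,\sigma^{-1}.
$$
These are equal by (\ref{qmat}) and (\ref{hecke}).

(2) {\em From $\{j,l\}$ to $\{i,i\}$.} Let $\beta$ be the braid in which the left particle ends in front. Then
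$$
B_s(l,j)=M_{il}M_{ij}\,\sigma_i\beta,\qquad B_s(j,l)=M_{ij}M_{il}\,\beta=qM_{il}M_{ij}\,\beta .
$$
Their contributions to (\ref{two}) agree, because $F(s)\sigma_i=qF(s)$ by induction.

(3) {\em From $\{j,j\}$ to $\{i,k\}$.} Let $\beta$ be the braid in which the front particle goes to the right. Then
$$
B_s(j,j)=M_{kj}M_{ij}\,\beta+M_{ij}M_{kj}\,\beta\sigma_j=M_{kj}M_{ij}\,\beta(1+q\sigma_j).
$$
This is annihilated on the right by $\sigma_j-q$.

(4) {\em From $\{j,j\}$ to $\{i,i\}$.} Here $B_s(j,j)=M_{ij}^2\beta$ with $\beta\sigma_j=\sigma_i\beta$, and again $F(s)\sigma_i=qF(s)$.

Cases (1) and (2) prove the first claim, and cases (3) and (4) prove the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Lemmas~\ref{lm:indep} and~\ref{lm:expand} identify $\cR(\gamma\otimes\delta)$ with the unique expansion of an element of $\cH(\{a,b\})$ that depends only on the classes $\gamma,\delta$. This proves the first statement.

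If $a$ or $b$ has no edge, the corresponding part of (\ref{main}) is $0=0$. Otherwise identify $a,b$ with their edges. No path enters the edge of a source or leaves the edge of a sink, so the idle particle in $p*p'$ can be parked on the boundary. Therefore
\begin{equation}\label{Fab}
F(a,b)=\sum_{\gamma\text{ from }a,\ \delta\text{ from }b}T_\gamma T_\delta\;\gamma*\delta .
\end{equation}
Lemma~\ref{lm:order} gives $F(a,b)=F(b,a)$ for $a\ne b$, and $q^{-1}F(a,a)\sigma_a=F(a,a)$. Expand the left-hand sides by Lemma~\ref{lm:expand} and compare coefficients using Lemma~\ref{lm:indep}. The result is (\ref{main}).
\end{proof}

\section{Realizations of affine and loop algebras}

\subsection{Interlacing sources and sinks}

Let $\Sigma=(\mathbb R/\mathbb Z)\times[0,1]$. Choose a vertical cut that misses the vertices and the marked points. Let $\ind\gamma$ be the algebraic number of times $\gamma$ crosses the cut from left to right in this picture. Put
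$$
T_{ca}(u)=\sum_{\gamma:\,a\to c}T_\gamma\,u^{-\ind\gamma}.
$$
Each homogeneous component is a Laurent polynomial in $u$.

Order the marked points on each boundary circle starting from the cut, going rightwards on the lower circle and leftwards on the upper one. For distinct points $x,y$ on the same circle, put $\langle x,y\rangle=1$ if $x$ precedes $y$ and $\langle x,y\rangle=-1$ otherwise. For points on different circles put $\langle x,y\rangle=0$. Introduce the $2\times2$ matrices
$$
\mathsf s=\frac1{u-v}\begin{pmatrix}zu&qu-q^{-1}v\\ q^{-1}u-qv&-zv\end{pmatrix},\qquad
\mathsf s^{-1}=\mathsf s-z,
$$
$$
S_{xy}=\mathsf s^{\langle x,y\rangle}\ \ (x\ne y),\qquad S_{aa}=q^{-1}\mathsf s\ \text{ for a source},\qquad S_{cc}=q\,\mathsf s\ \text{ for a sink}.
$$
Let $\mathsf T^x_{ca}$ be $\diag(T_{ca}(u),T_{ca}(v))$ if $x$ lies on the lower circle, and $\diag(T_{ca}(v),T_{ca}(u))$ if it lies on the upper one.

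\begin{theorem}\label{th:ann}
Put $G^{cd}_{ab}=\mathsf T^d_{ca}\,S_{da}\,\mathsf T^a_{db}$. For every network on the annulus, all sources $a,b$ and all sinks $c,d$,
\begin{equation}\label{ann}
\bigl(G^{cd}_{ab}+S_{dc}G^{dc}_{ab}\bigr)S_{ab}=G^{cd}_{ba}+S_{dc}G^{dc}_{ba}.
\end{equation}
\end{theorem}

\begin{proof}
As a base point take the contractible set of configurations in which the particles have different heights and avoid the cut. Let $Y_\uparrow$ and $Y_\downarrow$ be the braids in which the upper or the lower particle goes once around to the right. Let $\sigma$ be the half-twist in the complement of the cut. These elements generate the two-strand braid group of the annulus, which is the Artin group of type $B_2$ \cite{KP}. Its defining relations are
$$
Y_\downarrow=\sigma Y_\uparrow\sigma,\qquad Y_\uparrow Y_\downarrow=Y_\downarrow Y_\uparrow .
$$
The matrices
$$
\sigma\mapsto\mathsf s,\qquad Y_\uparrow\mapsto\diag(u^{-1},v^{-1}),\qquad Y_\downarrow\mapsto\diag(v^{-1},u^{-1})
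$$
satisfy these relations and (\ref{hecke}). We evaluate (\ref{Fab}) in this representation.

Let $(x|y)$ be the configuration with one particle at the marked point $x$ and the other slightly inside from $y$. For $x\ne y$, the path from $(y|x)$ to $(x|y)$ within the state $\{x,y\}$ is $\sigma^{\langle x,y\rangle}$. Indeed, the order of the heights changes only if $x,y$ lie on the same circle, and the joining segment then turns counterclockwise exactly when $x$ precedes $y$.

The braid $\gamma*\delta$ passes through $(a|b)$, $(a|d)$, $(d|a)$, $(d|c)$. Its first part is $Y_\uparrow^{\ind\delta}$ if $a$ lies on the lower circle and $Y_\downarrow^{\ind\delta}$ otherwise. Its second part is $\sigma^{\langle d,a\rangle}$. Its third part is $Y_\uparrow^{\ind\gamma}$ or $Y_\downarrow^{\ind\gamma}$ according to the position of $d$. Summing with the coefficients $T_\gamma T_\delta$ gives $G^{cd}_{ab}$.

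For $c\ne d$, the $\{c,d\}$-component of $F(a,b)$, read from $(a|b)$ to $(d|c)$, is therefore represented by $G^{cd}_{ab}+S_{dc}G^{dc}_{ab}$. For $c=d$, the same expression represents $1+q\sigma_c$ times this component, which is well defined. The series $F(b,a)$ is read from $(b|a)$, so Lemma~\ref{lm:order} gives (\ref{ann}).
\end{proof}

\begin{corollary}\label{cor:RTT}
Let all sources lie on the lower circle and all sinks on the upper one, both numbered from right to left. Then $T(u)=(T_{ca}(u))$ satisfies (\ref{RTT}), whichever way the edges cross the cut.
\end{corollary}

\begin{proof}
Now $S_{da}=1$ and $G^{cd}_{ab}=\diag\bigl(T_{ca}(v)T_{db}(u),\,T_{ca}(u)T_{db}(v)\bigr)$. For $c\ne d$ we have $S_{dc}=\mathsf s$ if $c>d$ and $S_{dc}=\mathsf s^{-1}$ otherwise. For $a\neq b$ we have $S_{ab}=\mathsf s$ if $a>b$ and $S_{ab}=\mathsf s^{-1}$ otherwise. Take the lower left entry of (\ref{ann}), clear denominators, and cancel the factor $q^{-1}u-qv$, which is not a zero divisor. This gives
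\begin{multline*}
q^{-[c=d]}(u-v)T_{ca}(u)T_{db}(v)-z\theta\,T_{da}(u)T_{cb}(v)\\
=q^{[a=b]}(u-v)T_{db}(v)T_{ca}(u)-z\theta'\,T_{da}(v)T_{cb}(u).
\end{multline*}
Here $\theta=v$ for $c\ge d$ and $\theta=u$ otherwise, while $\theta'=u$ for $a\ge b$ and $\theta'=v$ otherwise. Since $R(u,v)=(u-v)R-zu\sum_{i,j}e_{ij}\otimes e_{ji}$, this is the entry of (\ref{RTT}) in row $(c,d)$ and column $(a,b)$.
\end{proof}

The series $T(u)$ of \cite{Ch} comes from a network with one inner vertex. This vertex carries $\cM$, and its first $m$ outputs are joined to its last $m$ inputs by parallel loops that cross the cut once from left to right.

\begin{example}
Take one source $a$ and one sink $c$, both on the lower circle, with $\langle c,a\rangle=1$. Then (\ref{ann}) reads $(1+q\mathsf s)\,\mathsf T\,\mathsf s\,\mathsf T\,(\mathsf s-q)=0$ with $\mathsf T=\diag(T(u),T(v))$. The rows of $1+q\mathsf s$ are proportional to $(1,1)$, and the columns of $\mathsf s-q$ to $(1,-1)^{\mathrm T}$. So for every such network
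$$
(qu-q^{-1}v)T(u)T(v)-(q^{-1}u-qv)T(v)T(u)=z\bigl(uT(u)^2+vT(v)^2\bigr).
$$
Relations of this form are familiar from the Gauss decomposition of $L$-operators \cite{DF}.
\end{example}

\subsection{Quantum loop algebras}

We keep the assumptions of Corollary~\ref{cor:RTT}. Let the vertex matrices take values in a skew field $D$ in which $q$ is central. Let $D(u)$ be the skew field of rational functions in a central variable $u$. Define a square matrix $K(u)$, indexed by edges, by $K_{e'e}=u^{-\ind e'}M_{e'e}$ for consecutive edges and $K_{e'e}=0$ otherwise. If $I-K(u)$ is invertible, the path sums have the rational form
$$
T_{ca}(u)=\bigl[(I-K(u))^{-1}\bigr]_{ca}\,u^{-\ind a}\in D(u),
$$
where marked points are identified with their edges.

\begin{theorem}\label{th:loop}
Assume one of the following.
\begin{itemize}
\item[(a)] The network is trivalent, and $D$ is the skew field of fractions of $\cA_\cN$.
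\item[(b)] The network is the one-vertex network above, and $\cM$ is any solution of (\ref{RMM}) over $D$.
\end{itemize}
Then $I-K(u)$ is invertible. The Laurent expansions $T^+(u)$ and $T^-(u)$ of $T(u)$ at $u=\infty$ and at $u=0$ satisfy (\ref{loop}).
\end{theorem}

\begin{proof}
We use the fact that an embedding of an Ore domain into a skew field extends to its fractions. Also, a square matrix over a skew field is invertible if it becomes so over a larger skew field.

Let $t$ be another central variable. In case (a), multiplying each generator by $t$ extends to an embedding $D(u)\to D(u)((t))$. It sends $I-K$ to the invertible matrix $I-tK$. In case (b), $K(u)$ is a polynomial in $u^{-1}$ with nilpotent constant term, so $I-K(u)$ is invertible over $D((u^{-1}))$.

Define $T(u;t)$ using $I-tK(u)$ in place of $I-K(u)$. Its expansion at $t=0$ is the path sum for the vertex matrices $tM$. By Corollary~\ref{cor:RTT}, it satisfies (\ref{RTT}) in $D(u,v)((t))$, and hence in the skew subfield $D(u,v,t)$. Since $I-K$ is invertible, $T(u;t)$ is regular at $t=1$. Expanding in $t-1$ and taking constant terms, we obtain (\ref{RTT}) in $D(u,v)$. The four embeddings of $D(u,v)$ into $D((u^{\pm1}))((v^{\pm1}))$ now give (\ref{loop}).
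\end{proof}

\begin{remark}
Relations (\ref{loop}) survive multiplication of $T^+$ and $T^-$ by scalar multiples of powers of $u$. We can therefore arrange that $T^+$ is a series in $u^{-1}$ and that $T^-$ contains only positive powers of $u$, as required in \cite{Ch}. In case (b), $T(u)=M_{21}+M_{22}(u-M_{12})^{-1}M_{11}$. For invertible $M_{12}$, the expansion of $-uT(u)$ at zero is the series $T^-$ quoted in the Introduction. A singular $M_{12}$ may require a higher power of $u$.
\end{remark}

\section{Completeness of the relations}

We return to an arbitrary surface and extend scalars to $\mathbb Q(q)$. Let $\cV$ be the vector space with basis $\Pi$. Any linear functional $\phi$ on $\cV^{\otimes n}$ defines a possibly infinite sum
$$
\phi(T)=\sum\phi(\gamma_1\otimes\dots\otimes\gamma_n)\,T_{\gamma_1}\cdots T_{\gamma_n}.
$$
Let $\cR_i$ denote $\cR$ acting in the factors $i$ and $i+1$. Multiplying the relations (\ref{main}) by monomials on both sides and summing, we get $\phi(T)=0$ for every functional of the form
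\begin{equation}\label{conseq}
\phi=\sum_{i=1}^{n-1}\psi_i\circ(\cR_i-1),\qquad \psi_i\in(\cV^{\otimes n})^* .
\end{equation}

\begin{theorem}\label{th:complete}
If $\phi(T)=0$ for all trivalent networks on $\Sigma$, then $\phi$ has the form (\ref{conseq}).
\end{theorem}

\begin{proof}
Cut $\Sigma$ into a disc along disjoint arcs that avoid the marked points. Let $|\gamma|$ be the least number of times a curve in the class $\gamma$ crosses these arcs. Let $U_L\subset\cV^{\otimes n}$ be spanned by the basis tensors with $\sum|\gamma_i|\le L$. This space is finite-dimensional. Let $d_L$ be the dimension of its subspace of symmetric tensors, and let $Z_L\subset U_L$ be the common kernel of the $\cR_i-1$.

The equations defining $Z_L$ have coefficients in $\Bbbk$, and at $q=1$ they define the symmetric tensors. The rank of a matrix can only drop under specialization, so
\begin{equation}\label{upper}
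\dim Z_L\le d_L .
\end{equation}

For a trivalent network, $\cA_\cN$ has a basis of ordered monomials $\mu$ in the generators. Write
$$
\sum T_{\gamma_1}\cdots T_{\gamma_n}\;\gamma_1\otimes\dots\otimes\gamma_n=\sum_\mu\mu\,X_\mu .
$$
The vectors $X_\mu$ have coordinates in $\Bbbk$. They are annihilated by all $\cR_i-1$ by Theorem~\ref{th:main}, and by $\phi$ by assumption. We show that those $X_\mu$ which lie in $U_L$, taken over all networks, span $Z_L$.

Take $\gamma_1,\dots,\gamma_n$ with $\sum|\gamma_i|\le L$. Draw them in general position, each with the least number of crossings with the cuts, and turn the picture into a trivalent network. To do so, make the following changes in small discs disjoint from the cuts.
\begin{itemize}
\item Join curves with a common source or sink to that point by a binary tree.
\item Insert a bigon, made of a splitting and a merging vertex, into each curve.
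\item Replace each double point by two parallel wires joined by three successive bridges of alternating directions.
\end{itemize}
Call the remaining pieces of the curves {\em long} edges. Every edge has an inner endpoint, so a monomial $\mu$ determines how many times each edge is used. Consider the monomials in which each long edge is used exactly once. There are finitely many of them, since the small discs contain no directed cycles. Their vectors $X_\mu$ lie in $U_L$, since only long edges meet the cuts.

Put $q=1$ and give numerical values to the generators. We can arrange that the trees and bigons transmit with weight $1$ and that each triple of bridges has the transport matrix
$$
\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-1&1\end{pmatrix}\begin{pmatrix}1&1\\0&1\end{pmatrix}=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
$$
Then only routes that go straight through every former double point contribute. The sum of $\mu X_\mu$ over the chosen monomials becomes $\pm\sum_\pi\gamma_{\pi(1)}\otimes\dots\otimes\gamma_{\pi(n)}$, where $\pi$ runs over all permutations.

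Thus at $q=1$ the vectors $X_\mu\in U_L$ span all symmetric tensors in $U_L$. Over $\mathbb Q(q)$ they therefore span a space of dimension at least $d_L$, which by (\ref{upper}) is $Z_L$. So $\phi$ vanishes on $\bigcup_LZ_L$. This union is the kernel of the map $(\cR_i-1)_i:\cV^{\otimes n}\to\bigoplus_i\cV^{\otimes n}$. Hence $\phi$ factors through that map, which is (\ref{conseq}).
\end{proof}

\begin{corollary}\label{cor:faithful}
Let $\mathcal Y$ be the $\mathbb Q(q)$-algebra generated by the entries of a rectangular matrix series $T(u)=\sum_{k\ge0}T_ku^{-k}$, with defining relations (\ref{RTT}). Every nonzero element of $\mathcal Y$ has a nonzero image in the realization given by some acyclic trivalent network on the annulus whose edges cross the cut only from left to right.
\end{corollary}

\begin{proof}
The algebra $\mathcal Y$ is graded by the degree $n$ and by the total level $L=\sum k_i$. Let $U$ be spanned by the tensors $\gamma_1\otimes\dots\otimes\gamma_n$ with $\ind\gamma_i\ge0$ and $\sum\ind\gamma_i=L$. The $(n,L)$-component of $\mathcal Y$ is dual to the subspace $Z\subset U$ annihilated by the relations (\ref{RTT}) in adjacent factors. At $q=1$ these relations say that $(u-v)[T_{ca}(u),T_{db}(v)]=0$, so they define the symmetric tensors.

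Repeat the preceding proof, drawing the $\gamma_i$ as rising curves that cross the cut only from left to right. The resulting networks are of the required kind. The chosen vectors $X_\mu$ lie in $Z$ by Corollary~\ref{cor:RTT}, and they span $Z$ by the same dimension count. Each monomial $\mu$ determines $n$ and $L$, so different components of an element of $\mathcal Y$ cannot cancel.
\end{proof}

Cutting these networks along the cut gives planar networks with separated sources and sinks. By Remark~\ref{rm:cluster}, their realizations factor through those of \cite{Ch}, which are therefore jointly faithful.

\section{Perspectives}

Theorem~\ref{th:complete} describes the relations common to all networks. A single network satisfies further relations. For instance, on an annulus $T(u)$ is a rational matrix of bounded degree. We have not determined these additional relations, nor the symplectic leaves swept out by a given network in the semiclassical limit. Our proof of completeness also requires generic $q$, whereas Theorems~\ref{th:main} and~\ref{th:ann} hold over $\mathbb Z[q,q^{-1}]$.

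We have considered only paths with ends on the boundary. It would be interesting to include sums over closed paths, which on a torus should lead to commuting Hamiltonians. Lemma~\ref{lm:order} does not apply to them directly, because its induction starts at the sinks.

\appendix
\section{Linear independence of braids}

\begin{lemma}\label{lm:shadow}
Braids from $s$ to $s'$ with pairwise different shadows are linearly independent in $H(s,s')$.
\end{lemma}

\begin{proof}
Push the particles into the interior of $\Sigma$ and label them by their initial positions. Let $\Omega$ be the space of smooth paths in $\Sigma\times\Sigma$ from the initial pair to either ordering of the final pair, with collisions allowed. The shadows are the connected components of $\Omega$. Each component is simply connected, because $\pi_2(\Sigma\times\Sigma)=0$. Choose a braid $\beta_\xi$ in each component $\xi$, including the given braids among the choices.

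A path with one collision, at nonzero relative velocity, determines a triple of braids $\beta_\pm=\beta''\sigma^{\pm1}\beta'$ and $\beta_0=\beta''\beta'$. Here $\beta_\pm$ are its two perturbations. Every triple in (\ref{hecke}) arises in this way.

We construct functions $\nu_n$ on braids, with values in the free abelian group on the shadows, such that
\begin{equation}\label{nu}
\nu_n(\beta_+)-\nu_n(\beta_-)=\nu_{n-1}(\beta_0).
\end{equation}
Put $\nu_{-1}=0$ and let $\nu_0(\beta)$ be the shadow of $\beta$. Suppose that $\nu_n$ has been constructed. Join $\beta_\xi$ to a braid $\beta$ in the same component by a generic path in $\Omega$. This path crosses the collision locus finitely many times. Define $\nu_{n+1}(\beta)$ as the sum of $\pm\nu_n(\beta_0)$ over these crossings, with the plus sign for a passage from $\beta_-$ to $\beta_+$. We must check that this sum vanishes for a closed path.

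A closed path bounds a disc $\Delta$ in $\Omega$, that is, a map $[0,1]\times\Delta\to\Sigma\times\Sigma$. Make this map transversal to the diagonal. The preimage of the diagonal is then a compact curve. After a small perturbation, its projection to $\Delta$ is immersed and has only transversal double points. A simple point of the projection corresponds to one collision at nonzero relative velocity. A double point corresponds to two such collisions at different times.

The triple $\beta_+,\beta_-,\beta_0$ is constant along each arc between double points. So the sum along $\partial\Delta$ equals the total of the sums along small circles around the double points. Use two subscripts for the resolutions of the two collisions. Up to sign, a small circle contributes
$$
\bigl(\nu_n(\beta_{+0})-\nu_n(\beta_{-0})\bigr)-\bigl(\nu_n(\beta_{0+})-\nu_n(\beta_{0-})\bigr)=\nu_{n-1}(\beta_{00})-\nu_{n-1}(\beta_{00})=0 .
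$$
Thus $\nu_{n+1}$ is well defined, satisfies (\ref{nu}), and vanishes on every $\beta_\xi$.

Embed $\Bbbk$ into $\mathbb Z[[q-1]]$. Since $z$ is divisible by $q-1$, the series $\nu=\sum_nz^n\nu_n$ converges in each coordinate. By (\ref{nu}), it defines a $\Bbbk$-linear map from $H(s,s')$ to $\prod_\xi\mathbb Z[[q-1]]$. This map sends the $\beta_\xi$ to distinct standard basis vectors, so they are linearly independent.
\end{proof}

\end{document}
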